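# Almost all polymatroids of large rank are hyperbolic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amini and Brändén constructed a hyperbolic matroid $V_H$ for every uniform hypergraph $H$ and used these matroids to violate particular linear rank inequalities. We prove a gluing theorem for stable polynomials that extends their theorem and applies to polymatroids of arbitrary shape. Every polymatroid that is submodular with a sufficient margin, depending only on the size of the ground set, is hyperbolic. Hence almost all polymatroids on a fixed ground set are hyperbolic, and hyperbolic matroids satisfy no linear rank inequality beyond the polymatroid axioms.

## 1. Introduction

Let $E=[n]$ with $n\ge2$. A *polymatroid* is a monotone submodular function $\rho:2^E\to\mathbb Z$ with $\rho(\emptyset)=0$. Put $\alpha(S)=\sum_{i\in S}\alpha_i$ and $\sigma_S(\alpha)=\rho(S)-\alpha(S)$. The base polytope and the set of bases are
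$$P=\{\alpha\in\mathbb R^n:\ \sigma_E(\alpha)=0,\ \sigma_S(\alpha)\ge0\text{ for all }S\},\qquad B=P\cap\mathbb Z^n .$$

The polymatroid is *hyperbolic* if $\rho(S)=\deg_t h(\mathbf e+t\sum_{i\in S}v_i)$ for a form $h$ hyperbolic with respect to $\mathbf e$ and vectors $v_i$ in its closed hyperbolicity cone [Gu, AB]. A polynomial is *stable* if it has no zero with all coordinates in the open upper half-plane. We say that $\rho$ has the *weak half-plane property* (WHPP) if $B$ is the support of a homogeneous stable polynomial. This implies that $\rho$ is hyperbolic, and for matroids the two notions coincide [AB].

### Previous results

Matroids representable over $\mathbb C$ are hyperbolic [COSW]. The Fano matroid and the other finite projective geometries are not [B1, BG]. Wagner and Wei [WW] showed that the Vámos matroid is hyperbolic, so Ingleton's inequality can fail. Brändén [B2] used this to obstruct determinantal representations. Burton, Vinzant and Youm [BVY] treated a ten-element extension.

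Let $H$ be an $r$-uniform hypergraph on $[n]$, with $1\le r<n$, and let $k\ge2$. Let $V_H^k$ be the sparse paving matroid on $[n]\times[k]$ whose bases are all $kr$-sets except the sets $S\times[k]$ with $S\in H$. The main theorem of Amini and Brändén [AB] is that $V_H=V_H^2$ is hyperbolic. They deduce that a six-variable rank inequality of Dougherty, Freiling and Zeger can also fail. They also show that the non-Pappus and non-Desargues matroids are hyperbolic.

Since then, Kummer and Sert [KSe] have classified the matroids on eight elements whose basis generating polynomial is stable. Kummer and Sawall [KSa] proved that quaternionic unimodular matroids have this property, and that the WHPP is not preserved by relaxation. Every polymatroid supports a Lorentzian polynomial [BH]. For stable polynomials, however, the existence results that I know of all concern special families.

### New results

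Define the *defect* of a pair of sets by
$$\operatorname{def}(S,T)=\rho(S)+\rho(T)-\rho(S\cap T)-\rho(S\cup T).$$
A family $\mathcal Z$ of nonempty proper subsets of $E$ is *defining* if $P$ is cut out by $\sigma_E=0$, the bounds $0\le\alpha_i\le\rho(\{i\})$, and $\sigma_S\ge0$ for $S\in\mathcal Z$. The family of all nonempty proper subsets is always defining. Put
$$K=(n+1)^{5n^2},\qquad L=(n+1)^{4n^2},\qquad \gamma(m)=(m+1)(m+2)\cdots(m+n).$$

**Theorem A.** Suppose $\rho$ has a defining family $\mathcal Z$ in which any two incomparable sets have defect at least $K$. Then
$$\sum_{\alpha\in B}q^{\alpha_1^2+\dots+\alpha_n^2}\prod_{S\in\mathcal Z}\gamma\big(\min\{\sigma_S(\alpha),L\}\big)\,x^\alpha$$
is stable for all sufficiently small $q>0$. In particular $\rho$ has the WHPP and is hyperbolic.

**Corollary B.**

1. For fixed $n$, the proportion of polymatroids of rank $d$ on $[n]$ that have the WHPP is $1-O_n(1/d)$.
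2. Let $\pi(S)=\binom n2-\binom{n-|S|}2$. Then $\rho+K\pi$ has the WHPP for every polymatroid $\rho$. If all incomparable pairs have positive defect in $\rho$, then $k\rho$ has the WHPP for every integer $k\ge K$.
3. Suppose $\sum_S a_S\operatorname{rk}(\bigcup_{i\in S}X_i)\ge0$ for all subsets $X_1,\dots,X_n$ of every hyperbolic matroid. Then $\sum_S a_S\rho(S)\ge0$ for every polymatroid $\rho$.
4. Suppose the ground set of a matroid $M$ is partitioned into $n$ parts, and every cyclic flat is a union of parts. If incomparable cyclic flats have defect at least $K$, then $M$ is hyperbolic.

By part 3, every linear rank inequality or information inequality that does not follow from the polymatroid axioms is violated by some hyperbolic matroid.

The matroids $V_H$ can have incomparable cyclic flats of defect zero, so Theorem A does not cover them. The underlying gluing theorem does, and it gives more.

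**Theorem C.** $V_H^k$ is hyperbolic for every uniform hypergraph $H$ as above and every $k\ge2$.

The case $k=2$ is the main theorem of [AB], and even $k$ reduces to it. To my knowledge the odd cases are new.

The gluing is in the spirit of Viro's patchworking [Vi] and of the tropical study of stable polynomials by Speyer [Sp] and Brändén [B3]. Our factorization condition on faces is modelled on the coefficient relations in [B1, BG]. Our positivity condition is inspired by the strengthened Laguerre–Turán inequality in [AB].

## 2. Preliminaries

We use these standard facts about polymatroids (see [Sc]).

* **(P1)** $\rho(S)=\max_{\alpha\in B}\alpha(S)$. The set $B_S=\{\alpha\in B:\sigma_S(\alpha)=0\}$ is the product of a subset of $\mathbb Z^S$ and a subset of $\mathbb Z^{E\setminus S}$.
* **(P2)** If $p$ maximizes $\lambda\cdot\alpha$ on $P$, then $\sigma_T(p)=0$ for every upper level set $T=\{l:\lambda_l>t\}$.
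* **(P3)** The intersection of $P$ with an integer box has integer vertices.
* **(P4)** Let $V$ be linearly ordered. A nonempty polytope given by $\alpha\in[0,1]^V$, $\alpha(V)=k$, and $\alpha(T)\le b_T$ for some initial segments $T$, with $k,b_T\in\mathbb Z$, is the base polytope of a matroid. We call this matroid *nested* for the given order.

Stability is preserved, allowing the zero polynomial, by products, passing to factors, differentiation, setting a variable to zero, and limits in bounded degree. It is also preserved by the inversion $h\mapsto x_i^{\deg_{x_i}h}\,h|_{x_i\to-1/x_i}$ and by polarization. A nonzero form with nonnegative coefficients is stable if and only if it is hyperbolic with respect to $\mathbf 1=(1,\dots,1)$. See [Wa, COSW].

For $i\ne j$ put $\Delta_{ij}h=\partial_ih\,\partial_jh-h\,\partial_i\partial_jh$. If $h=h_0+x_ih_1+x_jh_2+x_ix_jh_3$ is multiaffine, then $\Delta_{ij}h=h_1h_2-h_0h_3$. If $h$ is also real and stable, then $\Delta_{ij}h\ge0$ at all real points [B1]. For any $h=\sum w(\alpha)x^\alpha$,
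$$x_ix_j\Delta_{ij}h=-\tfrac12\sum_{\alpha,\alpha'}(\alpha_i-\alpha'_i)(\alpha_j-\alpha'_j)\,w(\alpha)w(\alpha')\,x^{\alpha+\alpha'}.\tag{1}$$

**Lemma 1.** Let $i\in T$ and $j\notin T$, and suppose $\alpha(T)\le b$ on the support of $h$. Suppose the part of $h$ with $\alpha(T)=b$ is a polynomial in the variables in $T$ times a polynomial in the others. Then every monomial $x^\zeta$ with $\zeta(T)=2b$ has coefficient zero in (1).

*Proof.* These monomials come only from that part of $h$, and $\Delta_{ij}$ of such a product is zero. ∎

A *weighting* is a function $w:B\to\mathbb R_{>0}$. It is *split* if, for every $R\subseteq E$, its restriction to $B_R$ is a function of $\alpha|_R$ times a function of $\alpha|_{E\setminus R}$. We then also call $\sum w(\alpha)x^\alpha$ split.

**Lemma 2.** Let $P$ be given by $\sigma_E=0$, bounds on single coordinates, and inequalities $\alpha(S)\le b_S$ for $S\in\mathcal Z$.

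(a) If no inequality from $\mathcal Z$ is an equality on all of $B_R$, then every weighting factors as required on $B_R$.

(b) Let $w(\alpha)=\prod_{S\in\mathcal Z}\phi_S(\alpha(S))$ be a weighting. Suppose that, for all incomparable $S,T\in\mathcal Z$, on the bases with $\alpha(T)=b_T$ we have $\alpha(S)<b_S$ and $\phi_S(\alpha(S))$ is constant. Then $w$ is split.

*Proof.* In both cases the members of $\mathcal Z$ that are tight on all of $B_R$ form a chain, which is empty in (a). Add $\emptyset$ and $E$ to the chain. Take the differences of consecutive members and remove the coordinates that stay at one of their bounds throughout $B_R$. Call the resulting sets *layers*.

The affine hull of $B_R$ is given by fixing the removed coordinates and the sum over each layer. Since $\alpha(R)$ is constant on it, each layer lies in $R$ or in $E\setminus R$. In (a) there is only one layer, which proves (a).

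In (b), a set $S$ incomparable with a member of the chain contributes a constant factor. Any other $S$ lies between two consecutive members, so its factor depends on only one layer. ∎

A *nested polynomial* is a multiaffine polynomial with nonnegative coefficients, in linearly ordered variables, whose support is the set of bases of a nested matroid. We identify a set $I$ with its indicator vector. A *minor* of $f$ is a nonzero coefficient of $f$ regarded as a polynomial in some, possibly none, of its variables. Minors are nested for the induced order.

If $g$ is nested, with first variable $x_i$ and last variable $x_j\neq x_i$, put
$$\mathsf m_g(x)=\max\{x^{2J}:\ i,j\notin J,\ J\cup\{i\}\in\operatorname{supp}g\},$$
where $\max\emptyset=0$. A nested polynomial is **strict** if there is $\delta>0$ such that every minor $g$ on at least two variables satisfies
$$\Delta_{ij}g\ge\delta\,\mathsf m_g\quad\text{at all real points},$$
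where $x_i$ and $x_j$ are the first and last variables of $g$.

**Lemma 3.** Let $g,g'$ be corresponding minors of two split nested polynomials with the same support. Let $\|\cdot\|_1$ denote the sum of the absolute values of the coefficients. With $i,j$ as above,
$$|\Delta_{ij}g'-\Delta_{ij}g|\le\|\Delta_{ij}g'-\Delta_{ij}g\|_1\,\mathsf m_g\quad\text{at all real points}.$$

*Proof.* Let $x^\zeta$ occur in $\Delta_{ij}g$ or $\Delta_{ij}g'$, so $\zeta_i=\zeta_j=0$. Consider a constraint $\alpha(T)\le b_T$ of the minor, where $T$ is a nonempty proper initial segment. Factorization along this constraint is inherited from the split polynomial. So Lemma 1 gives $\zeta(T)+1\le2b_T-1$.

Thus $\zeta/2+\mathbf e_i$ lies in the polytope of (P4), where $\mathbf e_i$ is the $i$th unit vector. It is therefore a convex combination of bases $J\cup\{i\}$ with $i,j\notin J$. Hence $|x^\zeta|$ is a weighted geometric mean of the corresponding $x^{2J}$, and is at most $\mathsf m_g(x)$. ∎

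## 3. Two lemmas on real zeros

**Lemma 4.** Let $h\ne0$ be a form with nonnegative coefficients. Suppose that for all $A\subseteq E$ and $x\in\mathbb R_{>0}^n$, the nonzero zeros of $s\mapsto h(sx_A,x_{E\setminus A})$ are real and simple. Then $h$ is stable.

*Proof.* We may assume that no variable divides $h$. Let $d=\deg h$. Take $x\in\mathbb R^n$ with distinct coordinates and with $h(x-x_j\mathbf 1)\ne0$ for all $j$. Such points are dense.

Write $x+t\mathbf 1=v_t^+-v_t^-$ in terms of its positive and negative parts, and put $p_t(s)=h(v_t^++sv_t^-)$. This polynomial is nonzero, has nonnegative coefficients, and depends continuously on $t$. By hypothesis and continuity it is real-rooted. So its only possible zero on the unit circle is $-1$, and $p_t(-1)=h(x+t\mathbf 1)$.

The number of zeros of $p_t$ in the open unit disc is $d$ for $t\ll0$ and $0$ for $t\gg0$. It can change only where $h(x+t\mathbf 1)=0$. There all coordinates of $x+t\mathbf 1$ are nonzero, so $-1$ is a simple zero and the number changes by at most one. Hence $h(x+t\mathbf 1)$ has $d$ real zeros. By density, $h$ is hyperbolic with respect to $\mathbf 1$. ∎

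The next lemma controls the perturbation of several crossing sheets. Polynomials have bounded degree, convergence is coefficientwise as $\tau\to0^+$, and $D_v$ is the directional derivative.

**Lemma 5.** Let real polynomials $H_\tau$ converge to $H_0=gf_1\cdots f_m$, where $m\ge1$, the factors are real, and the $f_a$ use pairwise disjoint sets of variables $E_a$. Let $y,v\in\mathbb R^n$ and $i_a\in E_a$ satisfy
$$g(y)\ne0,\qquad f_a(y)=0,\qquad \partial_{i_a}f_a(y)>0,\qquad D_vf_a(y)>0.$$
For $2\le b\le m$, suppose that suitable positive multiples of $\Delta_{i_1i_b}H_\tau$ converge to $G_b\prod_{c>b}f_c^2$, where $G_b$ is a polynomial with $G_b(y)>0$.

Let $y_\tau\to y$ and $v_\tau\to v$ be real. Then there is $\eta>0$ such that, for small $\tau$, all zeros of $H_\tau(y_\tau+tv_\tau)$ with $|t|<\eta$ are real and simple.

*Proof.* Choose a ball $U\subset\mathbb R^n$ about $y$ on whose closure $g\ne0$ and all $G_b$, $\partial_{i_a}f_a$, $D_vf_a$ are positive. Choose $\eta$ so that $y\pm\eta v\in U$ and $0$ is the only complex zero of $H_0(y+tv)$ with $|t|\le\eta$. This zero has multiplicity $m$. By Rouché's theorem it suffices to find $m$ distinct real zeros of $H_\tau(y_\tau+tv_\tau)$ in $(-\eta,\eta)$.

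For small $\tau$, the function $H_\tau+\sqrt{-1}\,\partial_{i_1}H_\tau$ has no zero in $U$. For $m=1$ this holds because its limit has no zero in $\overline U$. For $m\ge2$ it holds because $\Delta_{i_1i_m}H_\tau>0$ on $U$. Let $\varphi:U\to\mathbb R$ be a continuous argument of this function. Then $H_\tau=0$ exactly where $\varphi\in\frac\pi2+\pi\mathbb Z$, and at such points
$$D_v\varphi=-D_vH_\tau/\partial_{i_1}H_\tau .$$

Choose balls $U_\pm\subset U$ about $y\pm\eta v$ on whose closures $H_0\ne0$. For small $\tau$, $H_\tau$ has no zeros in them either. Let $v^{(a)}$ be $v$ with the coordinates outside $E_a$ set to zero. Put $y'=y-\varepsilon\sum_a a\,v^{(a)}$, with $\varepsilon>0$ small and fixed. The segment $y'+tv$, $|t|\le\eta$, joins $U_-$ to $U_+$. On it $H_0$ has exactly $m$ zeros, all simple, at $t=\varepsilon b$ for $b=1,\dots,m$. At the $b$th zero only $f_b$ vanishes.

For small $\tau$, then, $H_\tau$ has exactly $m$ zeros on this segment. At the $b$th, $D_vH_\tau$ and $\partial_{i_b}H_\tau$ have the same nonzero sign, because this is true for $H_0$. If $b\ge2$, we also have $\partial_{i_1}H_\tau\,\partial_{i_b}H_\tau=\Delta_{i_1i_b}H_\tau>0$ there. Thus $D_v\varphi<0$ at all $m$ zeros.

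Consequently $m$ values in $\frac\pi2+\pi\mathbb Z$ separate $\varphi(U_-)$ from $\varphi(U_+)$. Every path in $U$ from $U_-$ to $U_+$ therefore contains at least $m$ distinct zeros of $H_\tau$. Apply this to $y_\tau+tv_\tau$. ∎

## 4. The gluing theorem

A *cube* is a set $Q=\beta+[0,1]^V$ with $\beta\in\mathbb Z^n$ and $V\subseteq E$. It is a *cell* if $B\cap Q\ne\emptyset$ and no smaller cube contains $B\cap Q$. For a weighting $w$, the *cell polynomial* is
$$f_Q=\sum_{\alpha\in B\cap Q}w(\alpha)x^{\alpha-\beta}.$$

**Theorem 6.** Let $w$ be a split weighting. Suppose every cell polynomial is stable, and is nested and strict for some ordering of its variables. Then
$$h_{q,w'}=\sum_{\alpha\in B}w'(\alpha)\,q^{\alpha_1^2+\dots+\alpha_n^2}x^\alpha$$
is stable for all $(q,w')$ sufficiently close to $(0,w)$ with $q>0$ and $w'$ split.

*Proof.* **Step 1: a curve of counterexamples.** Suppose the conclusion fails. By Lemma 4, for some fixed $A$ there are tuples $(q,w',x,s)$, with $(q,w')$ arbitrarily close to $(0,w)$, in which $x>0$ and $s\neq0$ is a nonreal or multiple zero of $h_{q,w'}(sx_A,x_{E\setminus A})$. By rescaling we may assume $|s|=1$ and $\sum x_l=1$.

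These conditions, including splitness, are semialgebraic. The curve selection lemma [BCR] gives a curve of such tuples, parametrized by $\tau>0$ and analytic at $\tau=0$, along which $q\to0$, $w'\to w$ and $s\to s_0$. Write $x_l=q^{-u_l}y_l(\tau)$, where $u_l\in\mathbb Q$ and $y_l(\tau)\to y_l>0$. Put
$$\omega(\alpha)=\sum_l(\alpha_l^2-u_l\alpha_l),\qquad \omega_0=\min_B\omega,\qquad H_\tau(z)=\sum_{\alpha\in B}w'(\alpha)q^{\omega(\alpha)-\omega_0}z^\alpha .$$
Then $s(\tau)$ is a nonreal or multiple zero of $H_\tau(s\,y_A(\tau),y_{E\setminus A}(\tau))$. Let $H_0=\lim H_\tau$.

**Step 2: the exponents.** Let $\bar\omega$ be obtained by interpolating each summand of $\omega$ linearly between consecutive integers. It is convex, and affine on cubes. By (P3) its minimum on $P$ is $\omega_0$.

Each summand is affine on the convex set $F$ of minimizers, so $F$ lies in a cube. Let $Q=\beta+[0,1]^V$ be the smallest such cube. Then $F$ is a face of $P\cap Q$, it has integer vertices, and $Q$ is a cell. Take $p$ in the relative interior of $F$. It also lies in the relative interior of $Q$.

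For small $\varepsilon>0$, the function $\tilde\omega=\bar\omega-\varepsilon\sum_{l\notin V}|\alpha_l-\beta_l|$ is still convex and affine on cubes. By (P3), $p$ still minimizes it on $P$. By the optimality condition for convex programs, there is $\lambda\in\mathbb R^n$ such that $p$ maximizes $\lambda\cdot\alpha$ on $P$ and minimizes $\tilde\omega+\lambda\cdot\alpha$ on $\mathbb R^n$. Looking at each coordinate separately, the set of minimizers of $\bar\omega+\lambda\cdot\alpha$ on $\mathbb R^n$ is exactly $Q$.

Let $\mathcal T$ be the chain of nonempty proper upper level sets of $\lambda$. Let $\mu_T>0$ be the corresponding gaps between consecutive values of $\lambda$. By (P2), for $\alpha\in B$,
$$\omega(\alpha)-\omega_0=\psi(\alpha)+\lambda\cdot(p-\alpha)=\psi(\alpha)+\sum_{T\in\mathcal T}\mu_T\sigma_T(\alpha),\tag{2}$$
where $\psi\ge0$ vanishes exactly on $Q$.

**Step 3: the limit polynomial.** Order $V$ so that $f_Q$ is nested and strict. If $i$ precedes $j$, then (P3) and (P4) show that a small move from $p$ in the direction $\mathbf e_j-\mathbf e_i$ stays in $P\cap Q$. So $\lambda_i\ge\lambda_j$. The level sets of $\lambda$ on $V$ are therefore consecutive intervals $E_1,\dots,E_m$.

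Fix $\alpha^0\in F\cap B$. For $a\le b$, let $f_{ab}$ be the minor of $f_Q$ on $E_a\cup\dots\cup E_b$ obtained by freezing the other exponents at those of $\alpha^0-\beta$. Put $f_a=f_{aa}$. Let $\mathcal T_{ab}$ consist of the $T\in\mathcal T$ that contain $E_a$ and miss $E_b$, and put
$$B_{ab}=\{\alpha\in B\cap Q:\ \sigma_T(\alpha)=0\text{ for all }T\in\mathcal T\setminus\mathcal T_{ab}\}.$$

On $B_T$, the tightness of a set comparable with $T$ is a condition on only one of the two factors in (P1). Membership in $Q$ is a coordinatewise condition. So we may apply splitness successively along the chain, and obtain
$$\sum_{\alpha\in B_{ab}}w(\alpha)z^\alpha=C_{ab}\,z^\beta f_{ab}\prod_{c\notin[a,b]}f_c,\qquad H_0=C\,z^\beta f_1\cdots f_m,\tag{3}$$
with positive constants. In particular $H_0$ is stable.

Every coordinate in $V$ is nonconstant on $F$. So $|E_a|\ge2$, and the matroid supporting $f_{ab}$ has no loops or coloops. Let $i$ be the first element of $E_a$ and $j$ the last element of $E_b$. The lexicographically first basis $I_0$ of this matroid contains $i$, omits $j$, and maximizes $\lambda(I)$. With $J=I_0\setminus\{i\}$, strictness gives
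$$\Delta_{ij}f_{ab}\ge\delta z^{2J}.\tag{4}$$

**Step 4: the limit of $\Delta_{ij}H_\tau$.** Let $a<b$, keep the notation $i,j,I_0,J$, and put $\kappa=\lambda_i-\lambda_j=\sum_{T\in\mathcal T_{ab}}\mu_T$.

The polynomial $H_\tau$ is split. By Lemma 1, in formula (1) for $H_\tau$ we may keep only the pairs with $\sigma_T(\alpha)+\sigma_T(\alpha')\ge1$ for all $T\in\mathcal T_{ab}$. By (2), the exponent of $q$ for such a pair is at least $\kappa$. It equals $\kappa$ only if $\alpha,\alpha'\in B_{ab}$.

The same cancellation applies to
$$H^*_\tau=\sum_{\alpha\in B_{ab}}w(\alpha)q^{\omega(\alpha)-\omega_0}z^\alpha=C_{ab}\,z^\beta\,q^{\lambda(I_0)}f_{ab}(q^{-\lambda}z)\prod_{c\notin[a,b]}f_c ,$$
because for $T\in\mathcal T_{ab}$ its part with $\sigma_T=0$ factors, as in Step 3. Here $q^{-\lambda}z=(q^{-\lambda_l}z_l)_l$. Hence $q^{-\kappa}\Delta_{ij}H_\tau$ and $q^{-\kappa}\Delta_{ij}H_\tau^*$ converge to the same limit. Directly,
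$$q^{-\kappa}\Delta_{ij}H^*_\tau=C_{ab}^2\,z^{2\beta}\Big[q^{2\lambda(J)}(\Delta_{ij}f_{ab})(q^{-\lambda}z)\Big]\prod_{c\notin[a,b]}f_c^2 .$$
By (4), the bracket is at least $\delta z^{2J}$. Therefore
$$q^{-\kappa}\Delta_{ij}H_\tau\longrightarrow G_{ab}\prod_{c\notin[a,b]}f_c^2,\tag{5}$$
where $G_{ab}$ is a polynomial that is positive on $(\mathbb R\setminus\{0\})^n$.

**Step 5: contradiction.** We have $H_0(s_0y_A,y_{E\setminus A})=0$ and $|s_0|=1$. If $s_0\ne-1$, all these coordinates lie in one open half-plane bounded by a line through $0$. That is impossible for a zero of a stable form. So $s_0=-1$.

Put $y^*=(-y_A,y_{E\setminus A})$ and $v=(y_A,0)$. Consider a factor $f_c$ that vanishes at $y^*$. Since $f_c$ is stable and multiaffine, all products $\partial_kf_c\,\partial_lf_c=\Delta_{kl}f_c$ are nonnegative at $y^*$. By (4), the partial derivatives in its first and last variables are nonzero there. After possibly replacing $f_c$ by $-f_c$, all its partial derivatives are nonnegative at $y^*$. Euler's identity then gives
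$$D_vf_c(y^*)=\tfrac12\sum_l y_l\,\partial_lf_c(y^*)>0.$$

Apply Lemma 5 at $y^*$ to the vanishing factors, in their given order. As distinguished variables, take the first variable of the first vanishing factor and the last variable of each later one. The hypothesis on $\Delta$ follows from (5), after absorbing the nonvanishing factors into $g$ and the $G_b$. Take $y_\tau=(-y_A(\tau),y_{E\setminus A}(\tau))$, $v_\tau=(y_A(\tau),0)$ and $t=s+1$. The lemma says that $s(\tau)$ is a real simple zero for small $\tau$, a contradiction. ∎

**Corollary 7.** Consider a continuous path of split, strict, nested polynomials with a common support. If one of them is stable, then all are.

*Proof.* The stable members form a closed set. They also form an open set by Theorem 6. Indeed, for a multiaffine form the cell polynomials are minors, and $\sum\alpha_l^2$ is constant on the support. ∎

## 5. A supply of strict polynomials

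Write $(m)_\ell=m(m-1)\cdots(m-\ell+1)$. A *model of length $\ell$* is a nonzero polynomial
$$f=\sum_{I\subseteq[N],\,|I|=k}\ \prod_a\big(e_a+|[p_a]\setminus I|\big)_{\ell_a}\,x^I,$$
where $e_a,\ell_a,p_a$ are nonnegative integers, $p_a\le N$, and $\sum_a\ell_a=\ell$. Models are nested, and they are split by Lemma 2. A minor of a model is a model of the same length. Let $\|f\|$ denote the largest coefficient of $f$.

**Lemma 8.** Every model is stable. If $N\ge2$, then at all real points
$$\Delta_{1N}f\ge(N+1)^{-2(N+\ell)}\|f\|^2\,\mathsf m_f .$$
In particular, models are strict.

*Proof.* Factors with $p_a\in\{0,N\}$ are constant, so we drop them.

*Stability.* Start with $\Phi=t+x_1$. For $p=1,\dots,N-1$, apply the operators $t^{\ell_a-e_a}\partial_t^{\ell_a}t^{e_a}$ with $p_a=p$, and then multiply by $t+x_{p+1}$. Each such operator multiplies $t^m$ by $(e_a+m)_{\ell_a}$. So $f$ is the coefficient of $t^{N-k}$ in the result, and $f$ is stable.

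*Reduction to a Wronskian.* Fix $J\subseteq\{2,\dots,N-1\}$ with $J\cup\{1\}\in\operatorname{supp}f$. If there is no such $J$, the inequality follows from stability. Fix real $x_2,\dots,x_{N-1}$, which by continuity we may assume nonzero.

Put $e=N-k-1\ge0$. In the procedure above, replace the final multiplication by $t+x_N$ with $e$ differentiations. At every stage write $\Phi=R(t)+x_1U(t)$. At the end, $f=\Phi(0)/e!+x_N\Phi'(0)/(e+1)!$, so
$$e!\,(e+1)!\,\Delta_{1N}f=R'(0)U(0)-R(0)U'(0).\tag{6}$$

*A sum of squares.* We claim that at every stage
$$R(s)U(t)-U(s)R(t)=(s-t)\sum_{g\in\mathcal G}g(s)g(t)\tag{7}$$
for a finite list $\mathcal G$ of real-rooted real polynomials. Initially $\mathcal G=(1)$. Multiplying $\Phi$ by a real linear factor multiplies each $g$ by that factor. For differentiation, use the identity
$$\partial_s\partial_t\big[(s-t)g(s)g(t)\big]=(s-t)\Big[g'(s)g'(t)+\sum_{\xi}\frac{g(s)}{s-\xi}\,\frac{g(t)}{t-\xi}\Big],$$
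where $\xi$ runs over the zeros of $g$ with multiplicity. Thus $g$ is replaced by $g'$ and by all the quotients $g/(t-\xi)$.

After multiplication by $t^{e_a}$ and $\nu\le e_a$ differentiations, every member of $\mathcal G$ is divisible by $t^{e_a-\nu}$. So the required divisions by $t$ can also be performed on each $g$. This proves (7). It follows that the right side of (6) equals $\sum_{g\in\mathcal G}g(0)^2$.

*One large square.* Let $M_j(g)$ be the absolute value of the leading coefficient of $g$ times the product of the $j$ largest moduli of its zeros.

Follow the monomial belonging to $J\cup\{1\}$ through the procedure. At each stage it has the form $x_1x^{J'}t^m$, where $J'$ is the part of $J$ processed so far. It is never annihilated, so $m\ge1$ before each differentiation or division, and $m=0$ at the end. With $j=|J'|$, we maintain a member $g\in\mathcal G$ such that
$$\deg g=m+j,\qquad M_j(g)\ge\Gamma\,|x^{J'}|,$$
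where initially $\Gamma=1$.

Multiplications preserve this property, since $M_j((t+\xi)g)\ge M_j(g)$ and $M_{j+1}((t+\xi)g)\ge|\xi|M_j(g)$. So does division by $t$. At a differentiation, we can always preserve it by deleting a zero of $g$ of smallest modulus.

If $g$ vanishes at $0$ to order $\nu\ge1$, we can instead pass to $g'$, and then
$$M_j(g')\ge\nu M_j(g).$$
To see this, note that $M_j(g)>0$. So $M_j(g)$ equals the modulus of the lowest nonzero coefficient, divided by the moduli of the nonzero zeros other than the $j$ largest. Differentiation multiplies that coefficient by $\nu$. By Rolle's theorem, the nonzero zeros of $g'$ can be matched bijectively with those of $g$ so that each moves weakly towards $0$.

We may therefore finish with
$$\Gamma=\prod_a\prod_{\nu=0}^{\ell_a-1}\max\{e_a-\nu,1\}\ \ge\ (N+1)^{-\ell}\|f\| .$$
At the end $\deg g=|J|$, so $|g(0)|=M_{|J|}(g)\ge\Gamma|x^J|$. Since $e!\,(e+1)!\le(N+1)^{2N}$, the inequality follows from (6). ∎

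## 6. Proofs of Theorem A and Corollary B

**Proof of Theorem A.** Let $w(\alpha)=\prod_{S\in\mathcal Z}\gamma(\min\{\sigma_S(\alpha),L\})$. For incomparable $S,T\in\mathcal Z$ and $\alpha\in P$,
$$\sigma_S(\alpha)+\sigma_T(\alpha)\ge\operatorname{def}(S,T)\ge K\ge2(L+n).\tag{8}$$
So $w$ is split by Lemma 2(b). By Theorem 6 it remains to check the cells.

Let $Q=\beta+[0,1]^V$ be a cell. By minimality, the bounds on single coordinates hold on all of $Q$. Put $b_S=\rho(S)-\beta(S)\ge0$, so that $\sigma_S(\beta+I)=b_S-|I\cap S|$ for $I\subseteq V$.

Sets with $b_S\ge L+n$ impose no constraint on $Q$ and contribute constant factors. By (8), the other members of $\mathcal Z$ form a chain, which has at most $n-1$ members. Number the elements of $V$ so that these sets meet $V$ in initial segments. They are of two kinds.

* If $b_S\le L$ and $S\cap V=[p]$, the factor is $(b_S+n-p+|[p]\setminus I|)_n$. This expression vanishes exactly when the constraint for $S$ fails.
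* If $b_S>L$, there is no constraint. The factor, divided by $\gamma(L)$, lies in $[1-n^2/L,\,1]$.

Thus, up to a positive constant, $f_Q=\sum_I c(I)\phi(I)x^I$. Here $\sum_I c(I)x^I$ is a model of length at most $n(n-1)$. The function $\phi$ is a product of functions of the numbers $|I\cap[p]|$, and $1-n^3/L\le\phi\le1$.

For $0\le\mu\le1$ put $f_\mu=\sum_I c(I)\phi(I)^\mu x^I$. These polynomials are nested with a common support, and they are split by Lemma 2(b).

Let $g_\mu$ be a minor of $f_\mu$, with first variable $x_i$ and last variable $x_j$. The expansion of $\Delta_{ij}g_\mu$ has at most $2\cdot4^{n-2}$ products of two coefficients. Each differs from its value at $\mu=0$ by at most $2n^3\|g_0\|^2/L$. Lemmas 3 and 8 give
$$\Delta_{ij}g_\mu\ge\Big((n+1)^{-2n^2}-\frac{4^nn^3}{L}\Big)\|g_0\|^2\,\mathsf m_{g_0}.$$
The constant is positive because $4^nn^3<(n+1)^{2n^2}$. So every $f_\mu$ is strict. Since $f_0$ is stable, Corollary 7 shows that $f_1$ is stable. Theorem 6 now applies. ∎

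**From polymatroids to matroids.** Suppose the ground set of a matroid $M$ is partitioned into $X_1,\dots,X_n$, and every cyclic flat is a union of parts. Put $\rho(S)=\operatorname{rk}(\bigcup_{i\in S}X_i)$. Recall that $\operatorname{rk}Y=\min_Z(\operatorname{rk}Z+|Y\setminus Z|)$, where $Z$ runs over the cyclic flats.

This formula shows that the cyclic flats give a defining family for $\rho$. It also shows that $I$ is a basis of $M$ exactly when $(|I\cap X_i|)_i\in B$. Given a stable polynomial with support $B$, polarize it by replacing $x_i^m$ with $e_m(X_i)/\binom{|X_i|}m$, where $e_m$ is the elementary symmetric polynomial. The result is stable, and its support is the set of bases of $M$. So $M$ is hyperbolic whenever $\rho$ has the WHPP.

**Proof of Corollary B.** Part 4 follows from Theorem A and the preceding paragraphs.

For part 2, $\pi(S)$ counts the edges of the complete graph on $E$ that meet $S$. Its defect is $|S\setminus T|\,|T\setminus S|$, which is at least $1$ for incomparable sets. Defects are additive, so both claims follow from Theorem A.

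For part 3, polarize a stable polynomial for $k\rho+K\pi$. By [COSW], its support is the set of bases of a matroid. This matroid is hyperbolic, and by (P1) its groups of variables $X_i$ satisfy
$$\operatorname{rk}\Big(\bigcup_{i\in S}X_i\Big)=k\rho(S)+K\pi(S).$$
Apply the inequality, divide by $k$, and let $k\to\infty$.

For part 1, the polymatroids of rank $d$ are the lattice points in the $d$th dilate of a fixed full-dimensional polytope in $\mathbb R^{2^n-2}$. Their number is $\Theta_n(d^{2^n-2})$. Each one not covered by Theorem A satisfies $\operatorname{def}(S,T)=j$ for some incomparable $S,T$ and some integer $0\le j<K$. These finitely many hyperplanes contain $O_n(d^{2^n-3})$ of the lattice points. ∎

## 7. Proof of Theorem C

The nonempty proper cyclic flats of $V_H^k$ are the sets $S\times[k]$ with $S\in H$. Use the parts $X_i=\{i\}\times[k]$. By Section 6, it suffices to prove the WHPP for the polymatroid with
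$$P=\{\alpha\in[0,k]^n:\ \alpha(E)=kr,\ \alpha(S)\le kr-1\text{ for }S\in H\}.$$
Call the points $k\mathbf 1_S$ with $|S|=r$ *corners*. For small $\varepsilon>0$ and $\alpha\in B$, put
$$w(\alpha)=\begin{cases}\varepsilon&\text{if $\alpha$ is a corner},\\ r-\#\{l:\alpha_l=k\}&\text{otherwise}.\end{cases}$$
If $S\in H$ and $\alpha(S)=kr-1$, then $w(\alpha)=1$, because $k\ge2$. So $w$ is constant on every face on which such a constraint is tight. By Lemma 2(a), $w$ is split.

Let $Q=\beta+[0,1]^V$ be a cell with $V\neq\emptyset$. Put $T=\{l\in V:\beta_l=k-1\}$ and order $V$ with $T$ first. Put $r'=r-\#\{l:\beta_l=k\}$. The degree $m$ of $f_Q$ satisfies
$$m\le kr'-(k-1)|T|,$$
and a non-corner $\beta+I$ has weight $r'-|I\cap T|$. If $|T|\ge r'$, then $m\le r'$, with equality only if $|T|=r'$. So there are three cases.

**Case 1: $|T|<r'$.** There is no corner, and the weight is $(r'-|T|)+|T\setminus I|$. Thus $f_Q$ is a model.

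**Case 2: $m<r'$.** There is no corner, and the weight is $(r'-m)+|I\setminus T|$. Thus $x^Vf_Q(1/x)$ is a model for the reversed order.

This duality preserves stability and takes minors to minors. For a minor $g$ on a set $W$, it transforms both $\Delta_{ij}g$ and $\mathsf m_g$ by the rule $u\mapsto x^{2(W\setminus\{i,j\})}u(1/x)$. So $f_Q$ is stable and strict.

**Case 3: $m=r'=|T|$.** The weight is $|T\setminus I|$, and the only corner is $I=T$. For $0\le\mu\le\varepsilon$ put
$$f_\mu=\sum_{|I|=m,\ I\ne T}(|T\setminus I|+\mu)\,x^I,\qquad F_\mu=f_\mu+\varepsilon x^T.$$
If the corner is not in $B$, then $f_Q=f_0$ is a model. Otherwise $f_Q=F_0$. All $f_\mu$ and $F_\mu$ are nested, and they are split by Lemma 2. By Lemmas 3 and 8, the $f_\mu$ are strict for small $\mu$, with a constant $\delta$ independent of $\mu$ and $\varepsilon$.

A minor of $F_\mu$ is a minor of $f_\mu$, a monomial, or a polynomial $g+\varepsilon x_ix^{J_0}$. In the last case $g$ is a minor of $f_\mu$ with first variable $x_i$ and last variable $x_j$, and $i,j\notin J_0$. Then
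$$\Delta_{ij}(g+\varepsilon x_ix^{J_0})=\Delta_{ij}g+\varepsilon x^{J_0}\sum_J c_Jx^J .$$
Here $J$ runs over the sets of size $|J_0|$ avoiding $i$ and $j$, and $c_J$ is the coefficient of $x_jx^J$ in $g$. We have $c_J\le n+1$ and $c_{J_0}\ge1$. With $X=\max_{J\ne J_0}|x^J|$ and $Y=|x^{J_0}|$, the right side is at least
$$\delta X^2+\varepsilon Y^2-\varepsilon\,2^n(n+1)XY.$$
This form is positive definite for small $\varepsilon$. Hence every $F_\mu$ is strict.

Finally, $F_\varepsilon$ is the coefficient of $t^{|V|-m}$ in
$$t\prod_{l\in V}(t+x_l)\cdot\Big(\frac\varepsilon t+\sum_{l\in T}\frac1{t+x_l}\Big).$$
This polynomial is stable, since the last factor has negative imaginary part when all variables lie in the upper half-plane. So $F_\varepsilon$ is stable, and by Corollary 7 so is $F_0$.

There are finitely many cells, so one $\varepsilon$ serves for all of them. Theorem 6 completes the proof. ∎

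**Remark.** The Fano matroid shows that some hypothesis is needed in Theorem A. I have not tried to optimize $K$. The argument does not decide whether every polymatroid, including those with incomparable pairs of defect zero, has a positive multiple that is hyperbolic.
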